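\documentclass[12pt,a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\title[Surfaces of 2-type in even-dimensional spheres]{Surfaces of 2-type in even-dimensional spheres and the Lam\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are mass-symmetric surfaces of $2$-type which lie fully in spheres of even dimension. This solves the sixth of the twelve problems on submanifolds of finite type posed by B.-Y.~Chen in 1991. We obtain infinitely many explicit embedded tori in each of $S^8$, $S^{10}$ and $S^{12}$, and complete examples in $S^N$ for every even $N\geq 8$. The tori in $S^{10}$ and $S^{12}$ are proper biharmonic, with mean curvature $1/2$ and non-constant Gauss curvature.
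\end{abstract}

\maketitle

\section{Introduction}
An isometric immersion $x:M\rightarrow \R^{N+1}$ of a connected Riemannian manifold is said to be of \emph{$k$-type} if it has a decomposition
\begin{equation}\label{type}
x=c+x_1+\cdots+x_k,\qquad \Delta x_i=-\lambda_i x_i ,
\end{equation}
where $c$ is a constant vector, the maps $x_i$ are non-constant and the real numbers $\lambda_i$ are distinct. Our sign convention is $\Delta={\rm div}\,{\rm grad}$. If $x$ takes its values in the unit sphere $S^N$, it is called \emph{mass-symmetric} when $c=0$. For closed $M$, this says that the centre of mass is the centre of the sphere. The immersion is \emph{full} if its image lies in no affine hyperplane of $\R^{N+1}$.

By a theorem of Takahashi \cite{Ta}, the immersions of $1$-type are those which are minimal in Euclidean space or in a hypersphere. Full minimal surfaces occur in spheres of both odd and even dimension. For surfaces of $2$-type, which satisfy the overdetermined fourth order system $(\Delta+\lambda_1)(\Delta+\lambda_2)(x-c)=0$, the known results depend on the parity of $N$. There are many full mass-symmetric examples in odd-dimensional spheres, beginning with products of circles in $S^3$, whereas Barros and Chen proved that there is none in $S^4$ \cite{BC}. All even dimensions have been excluded for stationary (Willmore) surfaces \cite{BC}, for surfaces of constant Gauss curvature by Miyata \cite{Mi}, for topological $2$-spheres by Kotani \cite{Ko} and for flat Chen surfaces by Garay \cite{Ga}.

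This led Chen to ask, as Problem 6 of his list \cite{Ch1}, whether a surface of $2$-type can lie fully in a sphere of even dimension, and in particular whether a mass-symmetric one can. The problem is reported as unsolved in his later survey \cite[\S5]{Ch2}, where the results just quoted are collected. We know of no progress since then.

The question also concerns biharmonic surfaces. Indeed, a closed proper biharmonic submanifold of $S^N$ with constant mean curvature $|H|<1$ is mass-symmetric and of $2$-type \cite{BMO}. Biharmonic surfaces with constant mean curvature and constant Gauss curvature were described by Loubeau and Oniciuc \cite{LO}, using the work of Miyata.

We show here that the answer to both parts of Chen's problem is yes. Each of $S^8$, $S^{10}$ and $S^{12}$ contains infinitely many embedded tori which are full, mass-symmetric and of $2$-type, and every sphere of even dimension $N\geq 8$ contains a complete immersed cylinder with these properties (Theorem \ref{main}).

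The construction replaces the fourth order system by the Euler equations
$$
r_1'=d_1r_2r_3,\qquad r_2'=d_2r_3r_1,\qquad r_3'=d_3r_1r_2 .
$$
A suitable solution determines a rotationally symmetric metric on which the eigenvalue equations for $2$ and for $6$ both separate into Lam\'e equations, of degree one and two respectively. For each eigenvalue we find a one-parameter family of harmonic maps into a sphere (Theorem \ref{eigenmaps}). Exactly one of the eigenfunctions involved is invariant under the rotations, while the others come in pairs, and this changes the parity of the dimension. The two maps need not be conformal: it is enough that their Hopf differentials cancel. This freedom brings the dimension down to eight. In the last section we determine which of the surfaces are biharmonic (Corollary \ref{bihtori}).

\section{Surfaces of 2-type in spheres}\label{sec:two}

The following standard examples show why odd-dimensional spheres appear.

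\medskip

\noindent\emph{Products of circles}: the torus $S^1(\alpha)\times S^1(\beta)$, with $\alpha^2+\beta^2=1$ and $\alpha\neq\beta$, is mass-symmetric and of $2$-type in $S^3$.

\medskip

\noindent\emph{Flat surfaces}: more generally, one can take as coordinates multiples of complex exponentials on $\R^2$ whose frequencies lie on two concentric circles. Each exponential contributes two real coordinates.

\medskip

\noindent\emph{Round spheres}: the spherical harmonics of two different degrees $k$ and $l$ on $S^2$ give an immersion of $2$-type with $(2k+1)+(2l+1)$ coordinates.

\medskip

In each case the number of coordinates is even, and the immersion is assembled from two eigenmaps. Here an \emph{eigenmap} of a surface $(M^2,g)$, with eigenvalue $\lambda>0$, is a map $u$ into the unit sphere of a Euclidean space such that $\Delta_gu=-\lambda u$. In isothermal coordinates $(t,\theta)$, the Hopf differential of $u$ is represented by the function
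$$
Q(u)=|u_t|^2-|u_\theta|^2-2{\rm i}\langle u_t,u_\theta\rangle .
$$
We recall two elementary facts.

\begin{lemma}\label{hopf}
If $u$ is an eigenmap with eigenvalue $\lambda$, then $|du|_g^2=\lambda$, and $Q(u)$ is a holomorphic function of $z=t+{\rm i}\theta$.
\end{lemma}

\begin{proof}
We have $0=\frac12\Delta_g|u|^2=|du|^2_g-\lambda$. Next, $Q(u)=4\langle u_z,u_z\rangle$, where the inner product is extended complex bilinearly. Since $u_{z\bar z}$ is a multiple of $u$, it is orthogonal to $u_z$, so that $\partial_{\bar z}Q(u)=0$.
\end{proof}

The next statement is the familiar diagonal construction, in a form which does not require the two factors to be conformal.

\begin{proposition}\label{diag}
Let $u$ and $v$ be eigenmaps of a connected surface $(M^2,g)$, with eigenvalues $\lambda\neq\mu$. Suppose that $\alpha,\beta>0$ satisfy $\alpha^2+\beta^2=1$ and
\begin{equation}\label{cancel}
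\alpha^2Q(u)+\beta^2Q(v)=0 .
\end{equation}
Then $x=(\alpha u,\beta v)$ is an immersion into the unit sphere, with induced metric $\kappa g$, where $\kappa=\frac12(\alpha^2\lambda+\beta^2\mu)$. It is mass-symmetric and of $2$-type, with eigenvalues $\lambda/\kappa$ and $\mu/\kappa$. If the real coordinate functions of $u$ are linearly independent, and so are those of $v$, then $x$ is full.
\end{proposition}

\begin{proof}
Clearly $|x|=1$. Equation \eqref{cancel} says that $Q(x)=0$, so the pull-back of the Euclidean metric is $\frac12|dx|^2_g\,g$. By Lemma \ref{hopf}, this equals $\kappa g$. As $\kappa$ is a positive constant, $x$ is an immersion and the Laplacian of the induced metric is $\kappa^{-1}\Delta_g$. Thus \eqref{type} holds with $c=0$, $x_1=(\alpha u,0)$ and $x_2=(0,\beta v)$.

Suppose that $c_0+\langle \xi_1,u\rangle+\langle \xi_2,v\rangle\equiv 0$ for a number $c_0$ and constant vectors $\xi_1,\xi_2$. The three terms belong to the eigenspaces for the distinct eigenvalues $0,\lambda,\mu$, so each of them vanishes. The last assertion follows.
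\end{proof}

It remains to find a metric which carries two eigenmaps satisfying \eqref{cancel}, one with an even and the other with an odd number of independent coordinates.

\section{The Euler equations and two families of eigenmaps}\label{sec:three}

Fix real numbers
$$
a_1>a_2>0,\qquad a_3=-a_1-a_2 .
$$
Throughout, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$. Put
$$
d_i=a_j-a_k,\qquad \sigma=\tfrac13\sum a_i^2,\qquad A=a_1a_2a_3<0,\qquad D=d_1d_2d_3\neq0 .
$$
The numbers $|a_1|,|a_2|,|a_3|$ are distinct and non-zero, and the same is true of
$$
|d_1|=a_1+2a_2,\qquad |d_2|=2a_1+a_2,\qquad |d_3|=a_1-a_2 .
$$
From $\sum a_i=0$ we get $a_ja_k=a_i^2-\frac32\sigma$, and hence
\begin{equation}\label{id1}
d_i^2=6\sigma-3a_i^2,\qquad d_jd_k=\tfrac32\sigma-3a_i^2,\qquad a_i^3=\tfrac32\sigma a_i+A .
\end{equation}
We shall also use the sums
\begin{equation}\label{id2}
\begin{gathered}
\sum d_i=\sum a_id_i=0,\qquad \sum a_i^2d_i=-D,\\
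\sum d_i^2=9\sigma,\qquad \sum d_jd_k=-\tfrac92\sigma,\qquad \sum a_id_jd_k=-9A .
\end{gathered}
\end{equation}
The first line is found by expanding, and the second follows from \eqref{id1}.

Let $r(t)=(r_1(t),r_2(t),r_3(t))$ be the solution of
\begin{equation}\label{euler}
r_i'=d_ir_jr_k,\qquad r_i(0)=1/\sqrt3 ,
\end{equation}
and define $y(t)$ by $y'=2r_1r_2r_3$ and $y(0)=0$. Since $(r_i^2)'=d_iy'$, we have
\begin{equation}\label{integrals}
r_i^2=\tfrac13+d_iy,\qquad \sum r_i^2=1,\qquad \sum a_ir_i^2=0 .
\end{equation}
In particular, the solution exists for all $t$ and $r_3$ never vanishes. So $r(t)$ stays on the smooth simple closed curve
$$
\Gamma=\Big\{r\in\R^3:\ \sum r_i^2=1,\ \ \sum a_ir_i^2=0,\ \ r_3>0\Big\},
$$
which is a graph over an ellipse in the $(r_1,r_2)$-plane. At most one coordinate vanishes at a point of $\Gamma$, so the vector field in \eqref{euler} has no zero there. Therefore $r(t)$ is periodic and traverses the whole of $\Gamma$.

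We give the $(t,\theta)$-plane the metric
\begin{equation}\label{metric}
g=\rho(t)\,(dt^2+d\theta^2),\qquad \rho=\sum a_i^2r_i^2=\sigma-Dy .
\end{equation}
It is complete, because $\rho\geq a_2^2$, and it descends to the torus $T=\Gamma\times(\R/2\pi\Z)$. Its Gauss curvature $-(\ln\rho)''/(2\rho)$ takes both signs, since $\rho$ is periodic and non-constant. For $\nu\in\R$, the function $f(t)e^{{\rm i}\nu\theta}$ is an eigenfunction of $-\Delta_g$ with eigenvalue $\lambda$ precisely when
\begin{equation}\label{lame}
f''=(\nu^2-\lambda\rho)f .
\end{equation}

\begin{lemma}\label{modes}
Put $w_i=r_jr_k$. The functions $r_ie^{{\rm i}a_i\theta}$ are eigenfunctions of $-\Delta_g$ with eigenvalue $2$. The functions $w_ie^{{\rm i}d_i\theta}$ and $y$ are eigenfunctions with eigenvalue $6$.
\end{lemma}

\begin{proof}
By \eqref{euler} and \eqref{integrals},
$$
w_i'=r_i\,(d_jr_k^2+d_kr_j^2)=r_i\,\big(-\tfrac13d_i+2d_jd_ky\big).
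$$
Since $r_i'=d_iw_i$, we deduce from \eqref{id1} that
$$
r_i''=\big(-\tfrac13d_i^2+2Dy\big)r_i=(a_i^2-2\rho)\,r_i .
$$
Differentiate this equation, divide by $d_i$ and use $\rho'=-2Dr_iw_i$ to obtain
$$
w_i''=\big(a_i^2-2\rho+4d_jd_kr_i^2\big)w_i .
$$
Now \eqref{id1} and \eqref{integrals} give
\begin{equation}\label{ddr}
d_jd_kr_i^2=\tfrac12\sigma-a_i^2+Dy=\tfrac32\sigma-a_i^2-\rho ,
\end{equation}
so that $w_i''=(6\sigma-3a_i^2-6\rho)w_i=(d_i^2-6\rho)w_i$. Finally,
\begin{equation}\label{wsq}
w_i^2=\tfrac19-\tfrac13d_iy+d_jd_ky^2 ,
\end{equation}
and hence $y''=2\sum d_iw_i^2=-6\sigma y+6Dy^2=-6\rho y$. Each of the three equations obtained has the form \eqref{lame}.
\end{proof}

Set $\varepsilon_0=-1/a_3>0$. For $\varepsilon,\delta\in[0,\varepsilon_0]$, define maps into $\C^3$ and $\C^3\times\R$ by
\begin{align}
u_\varepsilon&=\Big(\sqrt{1+\varepsilon a_i}\;r_i\,e^{{\rm i}a_i\theta}\Big)_{i=1,2,3}\,,\label{u}\\
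v_\delta&=\Big(\big(\sqrt{3(1+\delta a_i)}\;w_i\,e^{{\rm i}d_i\theta}\big)_{i=1,2,3}\,,\ \sqrt{27(\tfrac12\sigma+\delta A)}\;y\Big).\label{v}
\end{align}
Here
$$
\tfrac12\sigma+\delta A\ \geq\ \tfrac12\sigma-a_1a_2=\tfrac13d_3^2>0 .
$$
The other quantities under the square roots are positive too, except that those with $i=3$ vanish when the parameter equals $\varepsilon_0$. In that case we omit the vanishing complex coordinate.

\begin{theorem}\label{eigenmaps}
The maps $u_\varepsilon$ and $v_\delta$ are eigenmaps of the metric \eqref{metric}, with eigenvalues $2$ and $6$ respectively, and
\begin{equation}\label{QQ}
Q(u_\varepsilon)=-2\varepsilon A,\qquad Q(v_\delta)=6\delta A .
\end{equation}
Each map has linearly independent real coordinate functions. Their number is $6$ for $u_\varepsilon$ and $7$ for $v_\delta$ when the parameter is less than $\varepsilon_0$. It is $4$ for $u_{\varepsilon_0}$ and $5$ for $v_{\varepsilon_0}$.
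\end{theorem}

\begin{proof}
By \eqref{integrals} we have $|u_\varepsilon|^2=1$. By \eqref{wsq} and \eqref{id2},
$$
\sum w_i^2=\tfrac13-\tfrac92\sigma y^2,\qquad \sum a_iw_i^2=-9Ay^2 ,
$$
which gives $|v_\delta|^2=1$. So both maps are eigenmaps, by Lemma \ref{modes}.

Since $r_i$ and $w_i$ are real, the derivatives of either map with respect to $t$ and $\theta$ are orthogonal. The last identity in \eqref{id1}, together with \eqref{integrals}, gives $\sum a_i^3r_i^2=A$. Therefore
$$
|\partial_\theta u_\varepsilon|^2=\rho+\varepsilon A,\qquad |\partial_tu_\varepsilon|^2=\rho-\varepsilon A ,
$$
where the second equality follows from the first and Lemma \ref{hopf}. Next, $d_iw_i=r_i'$ shows that $|\partial_\theta v_\delta|^2=3|\partial_tu_\delta|^2$. Using Lemma \ref{hopf} again, we find
$$
|\partial_\theta v_\delta|^2=3(\rho-\delta A),\qquad |\partial_tv_\delta|^2=3(\rho+\delta A).
$$
This proves \eqref{QQ}.

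None of the functions $r_i,w_i,y$ vanishes identically. Linear independence therefore follows from the fact that the frequencies $|a_i|$ are distinct and non-zero, as are the frequencies $|d_i|$.
\end{proof}

To reach spheres of arbitrarily large dimension, we need more eigenfunctions with eigenvalue $2$.

\begin{lemma}\label{hermite}
Let $0<\nu<a_2$. There is a complex function $\psi_\nu(t)$, with linearly independent real and imaginary parts, such that
$$
\psi_\nu''=(\nu^2-2\rho)\psi_\nu,\qquad |\psi_\nu|^2=d_3d_1r_2^2+a_2^2-\nu^2 .
$$
\end{lemma}

\begin{proof}
Put $b_i=a_i^2-\nu^2>0$, $J=\sqrt{b_1b_2b_3}$ and $P=\frac32\sigma-\nu^2-\rho$. By \eqref{ddr}, $P-b_i=d_jd_kr_i^2$ for each $i$. As $d_3d_1>0$, the case $i=2$ shows that $P>0$. Moreover $P'=2Dr_1r_2r_3$, so that
$$
P'^{\,2}=4F(P),\qquad F(P)=(P-b_1)(P-b_2)(P-b_3).
$$
Since $P$ is analytic and non-constant, it follows that $P''=2F'(P)$. Hence
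\begin{align*}
\tfrac12PP''-\tfrac14P'^{\,2}&=PF'(P)-F(P)\\
&=\Big(2P-\sum b_i\Big)P^2+J^2=(\nu^2-2\rho)P^2+J^2 .
\end{align*}
The function $\psi_\nu=\sqrt P\,\exp\big({\rm i}J\int_0^tP^{-1}\big)$ satisfies
$$
\frac{\psi_\nu''}{\psi_\nu}=\frac{\frac12PP''-\frac14P'^{\,2}-J^2}{P^2}=\nu^2-2\rho ,
$$
and the Wronskian of its real and imaginary parts is $J\neq0$.
\end{proof}

\begin{remark}
The $r_i$ are multiples of Jacobi elliptic functions, and \eqref{lame} with $\lambda=n(n+1)$ is Lam\'e's equation of degree $n$. The solutions in Lemma \ref{modes} are classical Lam\'e polynomials, and those in Lemma \ref{hermite} are Hermite's solutions; see \cite[Chapter XXIII]{WW}. The separation of variables for equivariant harmonic maps into spheres goes back to Uhlenbeck \cite{Uh}, and Lam\'e polynomials of degree one were used by Penskoi to construct minimal tori in $S^5$ \cite{Pe}. For integral $a_i$, the map $u_0$ is one of the known circle-invariant minimal Legendrian surfaces of $S^5$ \cite{Jo, Ha}. The point here is to use two degrees on the same metric, in such a way that one solution has frequency $\nu=0$.
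\end{remark}

\section{Surfaces of 2-type in even-dimensional spheres}\label{sec:four}

We can now answer Chen's question.

\begin{theorem}\label{main}
{\rm (i)} For $N=8$, $10$ and $12$, the sphere $S^N$ contains infinitely many pairwise non-congruent embedded tori which are full, mass-symmetric and of $2$-type.

{\rm (ii)} For every even $N\geq8$, there is a complete immersion of a cylinder into $S^N$ which is full, mass-symmetric and of $2$-type.

In all cases the two eigenvalues are in the ratio $1:3$, and the Gauss curvature takes both signs.
\end{theorem}

\begin{proof}
Let $a_1=p$ and $a_2=q$, where $p>q>0$ are coprime integers and $p+q$ is odd. Then all the $a_i$ and $d_i$ are integers, so $u_\varepsilon$ and $v_\delta$ are defined on the torus $T$.

\medskip

\noindent\emph{The case of tori.} Consider $x=(\alpha u_\varepsilon,\beta v_\delta)$. By \eqref{QQ}, condition \eqref{cancel} reads
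\begin{equation}\label{balance}
\alpha^2\varepsilon=3\beta^2\delta .
\end{equation}
It holds for each of the following choices:
$$
\begin{array}{c|c|c|c|c|c}
\varepsilon&\delta&\alpha^2&\beta^2&\text{real coordinates}&N\\ \hline
\varepsilon_0&\varepsilon_0&3/4&1/4&4+5&8\\
\varepsilon_0&\varepsilon_0/3&1/2&1/2&4+7&10\\
0&0&1/2&1/2&6+7&12
\end{array}
$$
By Proposition \ref{diag} and Theorem \ref{eigenmaps}, $x:T\rightarrow S^N$ is then a full mass-symmetric immersion of $2$-type.

To see that $x$ is injective, suppose that $x(r,\theta)=x(\tilde r,\tilde\theta)$ and put $\zeta=e^{{\rm i}(\tilde\theta-\theta)}$. In all three cases, non-zero multiples of
$$
y,\qquad r_1e^{{\rm i}p\theta},\qquad r_2e^{{\rm i}q\theta},\qquad r_2r_3e^{{\rm i}(p+2q)\theta},\qquad r_3r_1e^{-{\rm i}(2p+q)\theta}
$$
are among the coordinates of $x$. The first of these and \eqref{integrals} give $\tilde r_1=\pm r_1$, $\tilde r_2=\pm r_2$ and $\tilde r_3=r_3>0$. If $r_1\neq0$, then the second and fifth give $\zeta^p=\zeta^{2p+q}=\tilde r_1/r_1=\pm1$, so that $\zeta^{p+q}=\zeta^{2p}=1$. If $r_1=0$, then $r_2\neq0$, and the third and fourth give $\zeta^{p+q}=\zeta^{2q}=1$ in the same way. As $p+q$ is prime to both $2p$ and $2q$, we conclude that $\zeta=1$, and then that $\tilde r=r$. Since $T$ is compact, $x$ is an embedding.

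On a connected surface of non-constant curvature, a non-zero Killing field is unique up to a constant factor. Applied to $\partial_\theta$, this shows that $\max\rho/\min\rho$ is an isometry invariant of the torus. The relation $|u_{\varepsilon_0}|=1$ allows us to parametrize $\Gamma$ by
\begin{equation}\label{param}
\begin{gathered}
r_1=\sqrt{\frac{p+q}{2p+q}}\,\cos s,\qquad r_2=\sqrt{\frac{p+q}{p+2q}}\,\sin s,\\
r_3^2=\frac{p\cos^2s}{2p+q}+\frac{q\sin^2s}{p+2q}\,,
\end{gathered}
\end{equation}
and then $\rho=(p+q)(p\cos^2s+q\sin^2s)$. The invariant is therefore $p/q$, so different pairs $(p,q)$ give tori which are not isometric. This proves (i).

\medskip

\noindent\emph{The case of arbitrary even dimension.} Write $N=8+4l$ or $N=10+4l$, with $l\geq0$. Take $\delta=\varepsilon_0$ in the first case and $\delta=\varepsilon_0/3$ in the second. Choose $q>l$, so that Lemma \ref{hermite} provides functions $\psi_1,\ldots,\psi_l$. For small $\eta>0$, define a map of the cylinder $\R\times(\R/2\pi\Z)$ into $\C^{2+2l}$ by
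\begin{multline*}
U=\Big(\sqrt{1+\varepsilon_0p}\;r_1e^{{\rm i}p\theta},\ \ \sqrt{1+\varepsilon_0q-2l\eta\, d_3d_1}\;r_2e^{{\rm i}q\theta},\\
\big(\sqrt\eta\,\psi_ne^{{\rm i}n\theta},\ \sqrt\eta\,\overline{\psi_n}\,e^{{\rm i}n\theta}\big)_{n=1,\ldots,l}\Big).
\end{multline*}
By Lemmas \ref{modes} and \ref{hermite}, we have $\Delta_gU=-2U$, and
$$
|U|^2=1+2\eta\sum_{n=1}^l(q^2-n^2)
$$
is constant. So $u=U/|U|$ is an eigenmap with eigenvalue $2$.

The $4+4l$ real coordinates of $u$ are linearly independent. Indeed, the frequencies $1,\ldots,l,q,p$ are distinct. The four coordinates of frequency $n\leq l$ span the same space as the products of ${\rm Re}\,\psi_n$ and ${\rm Im}\,\psi_n$ with $\cos n\theta$ and $\sin n\theta$, and this space has dimension four.

The contributions of $\psi_n$ and $\overline{\psi_n}$ to $\langle u_t,u_\theta\rangle$ cancel, so $Q(u)$ is real. Being holomorphic, it is constant. As $\eta\to0$, this constant tends to $Q(u_{\varepsilon_0})=-2\varepsilon_0A>0$. Fix $\eta>0$ so small that $Q(u)>0$. Since $Q(v_\delta)=6\delta A<0$, there are $\alpha,\beta>0$ with $\alpha^2+\beta^2=1$ for which \eqref{cancel} holds. By Proposition \ref{diag}, $x=(\alpha u,\beta v_\delta)$ is a full mass-symmetric immersion of $2$-type. It has $9+4l$ or $11+4l$ real coordinates, according to the choice of $\delta$, so it maps into $S^N$.

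In both parts, the eigenmaps have eigenvalues $2$ and $6$, and the induced metric is a constant multiple of \eqref{metric}. This gives the completeness in (ii) and the last assertion of the theorem.
\end{proof}

\begin{example}
Take $(p,q)=(2,1)$ and $N=8$. In the parametrization \eqref{param}, with $R=(\frac25\cos^2s+\frac14\sin^2s)^{1/2}$, the embedding of $(\R/2\pi\Z)^2$ into $S^8\subset\C^4\times\R$ is
\begin{multline*}
x(s,\theta)=\frac{\sqrt3}{2}\Big(\cos s\;e^{2{\rm i}\theta},\ \ \sin s\;e^{{\rm i}\theta},\\
\frac{\sqrt5}{2}R\sin s\;e^{4{\rm i}\theta},\ \ \frac{2}{\sqrt5}R\cos s\;e^{-5{\rm i}\theta},\ \ \frac{3R^2-1}{\sqrt3}\Big).
\end{multline*}
The induced metric is
$$
\frac92\,(1+\cos^2s)\Big(\frac{ds^2}{20R^2}+d\theta^2\Big).
$$
The first four real coordinates are eigenfunctions with eigenvalue $4/3$, and the last five are eigenfunctions with eigenvalue $4$.
\end{example}

\begin{remark}
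Together with the non-existence theorem of Barros and Chen for $S^4$ \cite{BC}, Theorem \ref{main} leaves $S^6$ as the one even-dimensional sphere for which the existence of a full mass-symmetric surface of $2$-type is undecided. We also do not know whether closed examples exist in every even dimension $N\geq14$, since the functions $\psi_n$ need not be periodic.
\end{remark}

\section{Biharmonicity of the examples}\label{sec:five}

Let $x:M^2\rightarrow S^N$ be an isometric immersion with mean curvature vector $H$ in $S^N$, and let $\tau=2H=\Delta x+2x$ be its tension field. The immersion is \emph{biharmonic} if ${\rm Tr}\,\nabla^2\tau+2\tau=0$, where $\nabla$ is the connection on $x^*TS^N$ (see \cite{BMO}). It is \emph{proper} biharmonic if in addition $H\not\equiv0$.

As $\tau$ is normal to the surface, we have $\nabla\tau=d\tau$ and $\langle d\tau,dx\rangle=-\langle\tau,\Delta x\rangle=-|\tau|^2$. Thus ${\rm Tr}\,\nabla^2\tau=\Delta\tau-|\tau|^2x$, and the biharmonic equation becomes
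\begin{equation}\label{bih}
(\Delta+2)^2x=|\tau|^2x .
\end{equation}
For the immersions of Proposition \ref{diag}, this reduces to a condition on the weights (compare \cite{BMO, LO}).

\begin{lemma}\label{equal}
The immersion $x=(\alpha u,\beta v)$ of Proposition {\rm\ref{diag}} has constant mean curvature $|H|=\alpha\beta|\mu-\lambda|/(2\kappa)$. It is proper biharmonic if and only if $\alpha=\beta$.
\end{lemma}

\begin{proof}
Put $m=(\mu-\lambda)/\kappa\neq0$. Then $2-\lambda/\kappa=\beta^2m$ and $2-\mu/\kappa=-\alpha^2m$. Hence $\tau=\alpha\beta m\,(\beta u,-\alpha v)$ and $|\tau|^2=\alpha^2\beta^2m^2$. Equation \eqref{bih} now reads $\beta^4=\alpha^2\beta^2=\alpha^4$.
\end{proof}

When $\lambda=2$, $\mu=6$ and $\alpha=\beta$, we have $\kappa=2$ and $|H|=1/2$. The last two rows of the table in the proof of Theorem \ref{main} therefore give the following.

\begin{corollary}\label{bihtori}
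Each of $S^{10}$ and $S^{12}$ contains infinitely many pairwise non-congruent, full, embedded, proper biharmonic tori with $|H|=1/2$, whose Gauss curvature takes both signs.
\end{corollary}

The tori in $S^8$ have $|H|=1/\sqrt3$ and are not biharmonic.

The example in $S^{12}$ has a geometric description which explains its parity. Let $z:M^2\rightarrow S^5\subset\C^3$ be any minimal Legendrian immersion, with induced metric $g$, and regard $z$ as a column vector. If $e_1,e_2$ is an orthonormal frame, then $z,dz(e_1),dz(e_2)$ is a unitary basis of $\C^3$. Since $\Delta_gz=-2z$, the Hermitian matrix $\Pi=zz^*$ satisfies
$$
\Delta_g\Pi=-4\Pi+2(I-\Pi)=-6\big(\Pi-\tfrac13I\big),\qquad {\rm Tr}\big(d\Pi(X)^2\big)=2g(X,X).
$$
So $v=\sqrt{3/2}\,(\Pi-\frac13I)$ is a conformal eigenmap with eigenvalue $6$, into the unit sphere of the eight-dimensional space of trace-free Hermitian matrices. This is a known property of minimal Lagrangian surfaces in the complex projective plane \cite{Ro}. By Proposition \ref{diag} and Lemma \ref{equal}, $(z,v)/\sqrt2$ is a proper biharmonic immersion of $2$-type into $S^{13}$. For $z=u_0$, the relation $\sum a_i|z_i|^2=0$ makes one coordinate of $v$ vanish, and we recover the torus in $S^{12}$.

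Haskins and Kapouleas proved that there are closed minimal Legendrian surfaces of every odd genus in $S^5$ \cite{HK}. The same construction therefore has the following consequence.

\begin{corollary}
Every closed orientable surface of odd genus admits a mass-symmetric immersion of $2$-type into $S^{13}$ which is proper biharmonic, with $|H|=1/2$.
\end{corollary}

\end{document}
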